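# One Locally Active Memristor for Simulating Arbitrary Nonlinear Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one fixed memristor, a battery, and a passive linear network can simulate every smooth nonlinear system on a closed manifold. The memristor only needs a stable, locally active operating point with a nondegenerate nonlinearity. The network consists of positive resistors, inductors, and capacitors, and no periodic forcing is used. The given system appears, with arbitrarily small $C^r$ error, as the slow motion on an attracting invariant manifold. Its state can be read from the harmonics of the terminal current. In particular, the same memristor can generate robust chaos with any number of positive Lyapunov exponents. Near a strictly locally passive operating point, no passive network can do this. The result covers first-order memristors that never deliver power. For ideal memristors we obtain a necessary and sufficient condition.

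**Keywords:** memristor; local activity; edge of chaos; passive network; invariant manifold; universality.

## 1 Introduction

An $n$-dimensional autonomous system can be written as the state equation of an extended memristor [1]. Building on this, Itoh [2] recast many physical, chemical, and ecological models as circuits made of an inductor, a battery, and a memristor, and studied their periodic forcing numerically. In these constructions each system needs its own memristor, which contains the nonlinearity to be simulated and is usually active. Innocenti et al. [3] later used one ideal memristor and a suitable one-port to reproduce the dynamics of a particular class of forced systems.

Here the memristor is fixed *before* the system is given, and only a passive linear network and a battery may be chosen. Our main result, Theorem 1, is that this suffices for every smooth system, in every dimension, if the memristor is on the edge of chaos in Chua's sense [4] and satisfies a nondegeneracy condition. Theorem 2 is a converse.

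The edge of chaos is known to permit instability and Hopf bifurcation under passive loading [4, 5]. Garay et al. [6] pointed out that its consequences for nonlinear complexity were not fully understood. Nijholt et al. [7] obtained chaos and arbitrary Taylor coefficients in diffusively coupled networks, using several cells and varying their nonlinearity. Our circuits have a single nonlinear element, which is never varied.

We borrow several ideas. Realizing vector fields on invariant manifolds is a method of Poláčik [8], applied to networks with many nonlinear nodes in [9]. Stelzer and Yanchuk [10] emulated networks by one nonlinear node with delays and externally modulated gains. Coupling modes through pumps at their difference frequencies, and breaking reciprocity by damped auxiliary modes, are known from parametric circuits [11, 12]. The new steps are to make one nonlinearity generate all the pumps itself (Sec. 3), and to show that local activity lets a passive network assign any complex gain to each mode (Sec. 4).

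## 2 Single-memristor Circuit

All given functions are $C^\infty$, and $\mathrm j=\sqrt{-1}$.

> *Current-controlled extended memristor*
> $$v=V(x,i)=\hat R(x,i)\,i,\qquad \dot x=f(x,i),\qquad x\in\mathbb R^n. \tag{1}$$

The factorization of $V$ is never used, and $n=0$ (a nonlinear resistor) is allowed.

A *load* is a one-port made of finitely many positive linear resistors, inductors, and capacitors, with state equations $\dot y=Ay+bv_L$, $i=cy$, where $A$ is Hurwitz. Transformers, gyrators, and controlled sources are excluded. The stored energy $\mathcal E(y)$ is a positive definite quadratic form, and $d\mathcal E/dt\le v_Li$. We connect the memristor, a load, and a battery $E$ in series.

> *Single-memristor circuit equations*
> $$\dot y=Ay+b\,\{E-V(x,cy)\},\qquad \dot x=f(x,cy). \tag{2}$$

### 2.1 Operating points

An operating point $Q=(x_0,I)$ satisfies $f(Q)=0$. It is *stable* if $f_x(Q)$ is Hurwitz. The nearby operating points then form a DC curve $v=V_{dc}(i)$. The small-signal impedance at $Q$ is
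$$Z(s)=V_i+V_x(s-f_x)^{-1}f_i .$$
A stable operating point is *locally active*, or on the *edge of chaos*, if $\operatorname{Re}Z(\mathrm j\omega)<0$ for some real $\omega$.

To define the Volterra kernels, insert $i=I+\sum z_pe^{\mathrm j\omega_pt}$ into Eq. (1) and solve in formal powers of the $z_pe^{\mathrm j\omega_pt}$. The part of $v$ of degree $m$ is
$$\sum H_m(\omega_{p_1},\dots,\omega_{p_m})\,z_{p_1}\cdots z_{p_m}\,e^{\mathrm j(\omega_{p_1}+\dots+\omega_{p_m})t},$$
with $H_m$ symmetric. Each step only inverts a matrix $\mathrm j\omega-f_x$, so $H_m$ is rational and has no real poles.

We assume one of the following conditions.

> *Nondegenerate local activity*
>
> (A) $Z(0)=V_{dc}'(I)<0$ and $V_{dc}''(I)\ne0$.
>
> (B) $Z(\infty)=V_i(Q)<0$ and $V_{ii}(Q)\neq0$.
>
> (C) $\operatorname{Re}Z(\mathrm j\omega)<0$ for some $\omega$, and $H_3(\omega,\omega,-\omega)$ is not identically zero.

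Condition (C) covers generic locally active points. Indeed, $V_{iii}(Q)/6$ enters $H_3$ as an additive constant, so at most one value of it is excluded.

### 2.2 Simulation of a nonlinear system

Let $M\subset\mathbb R^N$ be a smooth compact manifold without boundary, let $X$ be a smooth vector field on $M$, and let $r\ge1$. A system on a closed ball, such as the Lorenz or Rössler system, is included by extending it to a closed hypersurface that contains the ball.

A compact invariant $C^{r+1}$ manifold is *normally attracting* if, for some $C,\alpha>0$ and $\gamma>(r+1)\alpha$, the linearized flow has norm at most $Ce^{\alpha|t|}$ on the tangent bundle for all $t$, and at most $Ce^{-\gamma t}$ on the normal bundle for $t\ge0$. Such a manifold attracts all nearby solutions exponentially.

> **Definition (Universality).** The memristor is *universal at $Q$ with $d$ phases* if, for all $M,X,r$, every $\varepsilon>0$, and every neighborhood $U$ of $Q$, there are a load and a battery with the following properties.
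>
> 1. Eq. (2) has a normally attracting invariant manifold, parametrized by a $C^{r+1}$ embedding of $M\times\mathbb T^d$, on which $(x,i)\in U$.
> 2. For some $\mu>0$ and $\varpi\in\mathbb R^d$, the flow on this manifold is
> $$\dot u=\mu\{X(u)+R_1(u,\theta)\},\qquad \dot\theta=\varpi+\mu R_2(u,\theta), \tag{3}$$
> where $\|R_1\|_{C^r},\|R_2\|_{C^r}<\varepsilon$.
> 3. There are $N$ Fourier coefficients of the current $\theta\mapsto i(u,\theta)$ which, after multiplication by one positive constant, differ from $u_1,\dots,u_N$ by less than $\varepsilon$ for all $u\in M$.

## 3 Amplitude Equations

Fix $M,X,r,\varepsilon$. Consider systems
$$\dot\theta=g(\xi),\qquad\dot\xi=F(\xi),\qquad\theta\in\mathbb T^d, \tag{4}$$
where $d=0$ is allowed. We call such a system *good* if there is a $C^{r+1}$ embedding $e$ of $M$, with normally attracting $F$-invariant image, such that
$$\|e^*F-X\|_{C^r}<\varepsilon,\qquad\|g\circ e\|_{C^r}<\varepsilon,\qquad \max_{l,u}|c_0\,w_l(e(u))-u_l|<\varepsilon .$$
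Here $c_0>0$ is a constant and $w_1,\dots,w_N$ are marked complex coordinates of $\xi$. Every step below keeps the marked coordinates, up to a common positive factor.

We use two rules, justified in Appendix A.

**Perturbation rule.** A system (4) that is sufficiently $C^{r+1}$-close to a good one near $e(M)$ is good.

**Elimination rule.** Consider
$$\dot\theta=g(\xi,s),\qquad\dot\xi=F(\xi,s),\qquad\delta\dot s=G(\xi,s,\delta).$$
Suppose that $G(\xi,s(\xi),0)=0$ for a smooth function $s(\xi)$, that $G_s$ is Hurwitz there, and that substituting $s=s(\xi)$ gives a good system. Then the full system is good for small $\delta>0$.

The parameters of each step are fixed before the next step begins, so we reuse the letters $\delta,\eta,\kappa$.

### 3.1 Polynomial equations

Regard $M$ as a submanifold of $\mathbb C^N$, with nearest-point projection $\pi$. Near $M$, consider
$$\dot w=X(\pi w)-\gamma(w-\pi w).$$
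The distance to $M$ decays exactly like $e^{-\gamma t}$, so this system is good for large $\gamma$. By Weierstrass approximation in $C^{r+1}$, some system that is polynomial in $w,\bar w$ is good.

Now introduce one fast variable for each conjugate and each partial product in its monomials. Their equations have the form $\delta\dot s=-s+\bar w_k$ or $\delta\dot s=-s+s's''$, where $s',s''$ are earlier variables. The fast Jacobian is triangular with diagonal $-1$, so the elimination rule applies. Rename all the variables $w_k$. We obtain a good system whose components are linear combinations of
$$1,\qquad w_k,\qquad\bar w_k,\qquad w_kw_l. \tag{5}$$

### 3.2 Stuart–Landau equations

Put $w_0=1$. For a complex affine function $\ell=\sum_{k\ge0}\beta_kw_k$,
$$|\ell|^2\ell=\sum \beta_k\beta_l\bar \beta_p\,w_kw_l\bar w_p .$$
Comparing coefficients in $\beta,\bar\beta$ shows that every $w_kw_l\bar w_p$ lies in the span of the functions $|\ell|^2\ell$. This includes all the monomials (5). Hence our system is a finite sum $\dot w=\sum_\nu b_\nu|\ell_\nu|^2\ell_\nu$ with constant vectors $b_\nu$.

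Replace it by
$$\dot w=\eta^{-1}\sum_\nu b_\nu\{s_\nu-\ell_\nu(w)\},\qquad\delta\dot s_\nu=-s_\nu+\ell_\nu(w)+\eta|s_\nu|^2s_\nu .$$
On a fixed ball and for small $\eta$, the fast equations have a stable branch $s_\nu(w)$, which tends smoothly to $\ell_\nu(w)$ as $\eta\to0$. On this branch, $\dot w=\sum b_\nu|s_\nu|^2s_\nu$. Choosing $\eta$ and then $\delta$ small, and renaming again, we get a good system
$$\dot w_k=P_{k0}+\sum_{l\ge1}B_{kl}w_l+\gamma_k|w_k|^2w_k .$$

The rank-one Hermitian matrices span all matrices over $\mathbb C$, so $B=\sum_\nu g_\nu h_\nu h_\nu^*$ with scalars $g_\nu\in\mathbb C$ and vectors $h_\nu$. Replace $Bw$ by $\sum h_\nu s_\nu$, where
$$\delta\dot s_\nu=-s_\nu+g_\nu h_\nu^*w .$$
By the elimination rule, some system of the following form is good.

> *Stuart–Landau equations with Hermitian coupling*
> $$\dot w_k=\Lambda_kw_k+\alpha_k\Big(P_{k0}+\sum_{l\ge1,\ l\ne k}P_{kl}w_l+\gamma_k|w_k|^2w_k\Big),\qquad 1\le k\le m. \tag{6}$$
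> All coefficients are complex, and $P_{lk}=\bar P_{kl}$ for $k,l\ge1$.

### 3.3 Three-wave equations

Let $S$ be a finite set of positive integers containing $1$, and put $z_{-k}=\bar z_k$.

> *Three-wave equations*
> $$\dot z_k=\lambda_kz_k+a_kT_k(z),\qquad T_k=\sum_{\substack{p,q\in\pm S\\p+q=k}}z_pz_q,\qquad k\in S. \tag{7}$$

Only $S$ and the complex numbers $\lambda_k,a_k$ are free. On $z_1\neq0$, the coordinates $\theta=\arg z_1$, $\xi_k=e^{-\mathrm jk\theta}z_k$ put Eq. (7) in the form (4) with $d=1$. We now recover Eq. (6) from Eq. (7).

**Choice of frequencies.** Put $\sigma_k=64^k+5$ for $0\le k\le m$. Let $S$ consist of

- the *ladder* $2^\nu$, for $0\le\nu\le6m$;
- the *pumps* $\sigma_0=6$ and $\sigma_k-\sigma_l=64^k-64^l$, for $0\le l<k\le m$;
- the *signals* $\sigma_k$ and $2\sigma_k$, for $1\le k\le m$.

These numbers have three properties.

(a) Pumps and signals are multiples of $3$, and ladder frequencies are not. Hence no relation $p+q=k$ contains exactly one ladder frequency.

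(b) No signal equals $2^a\pm2^b$. A signal has three nonadjacent ones in binary, whereas $2^a+2^b$ has at most two ones and $2^a-2^b$ has a single block of ones.

(c) Since $\sigma_{k+1}>6\sigma_k$, every integer relation $\sum n_k\sigma_k=0$ with $\sum|n_k|\le6$ is trivial.

In particular, the listed frequencies are distinct. By (a) and (b), only pumps and signals occur in the equation of a signal. By (c), we may list its terms by treating the $\sigma_k$ as independent symbols. The only decompositions are
$$\sigma_k=(\sigma_k-\sigma_l)+\sigma_l,\qquad\sigma_k=2\sigma_k-\sigma_k,\qquad2\sigma_k=\sigma_k+\sigma_k .$$
Therefore, for $k\ge1$,
$$T_{\sigma_k}=2\sum_{0\le l\le m,\ l\ne k}z_{\sigma_k-\sigma_l}z_{\sigma_l}+2z_{2\sigma_k}\bar z_{\sigma_k},\qquad T_{2\sigma_k}=z_{\sigma_k}^2. \tag{8}$$

**Suppression of back-action.** Give $\pm2^\nu$ the weight $\nu$, and give all other elements of $\pm S$ the weight $12m+1$. Let $n_k$ be the least total weight of a monomial in $T_k$, and let $T_k^0$ be the part of $T_k$ of that weight.

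Replace $z_k$ by $\eta^{\mathrm{wt}(k)}z_k$ and $a_k$ by $\eta^{\mathrm{wt}(k)-n_k}a_k$. As $\eta\to0$, Eq. (7) tends to
$$\dot z_k=\lambda_kz_k+a_kT_k^0(z). \tag{9}$$
By the perturbation rule, it is enough to find a good system (9).

A pair of ladder frequencies has smaller weight than any other pair. The decompositions into such pairs are
$$1=2-1,\qquad 2^\nu=2^{\nu-1}+2^{\nu-1}=2^{\nu+1}-2^\nu,\qquad6=2+4=8-2,$$
and $\sigma_k-\sigma_l=64^k-64^l$. Comparing weights gives
$$T_1^0=2z_2\bar z_1,\qquad T^0_{2^\nu}=z_{2^{\nu-1}}^2\ \ (\nu\ge1),\qquad T_6^0=2z_2z_4,\qquad T^0_{\sigma_k-\sigma_l}=2z_{64^k}\bar z_{64^l}.$$
All the terms in Eq. (8) have equal weight, so they are all retained.

**Choice of coefficients.** The following system is thus of the form (9):
$$
\begin{aligned}
\dot z_1&=\kappa(z_1-z_2\bar z_1),\\
\delta\dot z_{2^\nu}&=-z_{2^\nu}+z_{2^{\nu-1}}^2 &&(\nu\ge1),\\
\delta\dot z_6&=-z_6+z_2z_4,\\
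\delta\dot z_{\sigma_k-\sigma_l}&=-z_{\sigma_k-\sigma_l}+P_{kl}\,z_{64^k}\bar z_{64^l}&&(k>l\ge0),\\
\delta\dot z_{2\sigma_k}&=-z_{2\sigma_k}+\gamma_kz_{\sigma_k}^2&&(k\ge1),\\
\dot z_{\sigma_k}&=\Lambda_kz_{\sigma_k}+\tfrac12\alpha_kT_{\sigma_k}&&(k\ge1).
\end{aligned}
$$
Pass to the coordinates $(\theta,\xi)$, and write $\rho=\xi_1>0$ and $w_k=\xi_{\sigma_k}$. This change adds only $O(\delta)$ terms to the right sides of the fast equations. At $\delta=0$ their Jacobian is triangular with diagonal $-1$. Eliminating the fast variables gives
$$\dot\theta=0,\qquad\dot\rho=\kappa\rho(1-\rho^2),$$
together with Eq. (6), in which each $P_{kl}$ is multiplied by a power of $\rho$.

For large $\kappa$ we can eliminate $\rho$ at its stable value $1$, which leaves exactly Eq. (6). Choosing $\kappa$ large, then $\delta$ small, and then $\eta$ small, we obtain a good system (7).

### 3.4 Four-wave equations

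Under condition (C), the active frequency band may be too narrow to contain a three-wave resonance. We then use a cubic system.

> *Four-wave equations*
> $$\dot z_k=\lambda_kz_k+a_kC_k(z),\qquad C_k=\sum_{\substack{p,q,l\in S\cup\{0\}\\p+q-l=k}}z_pz_q\bar z_l,\qquad k\in S\cup\{0\}. \tag{10}$$

On $z_0z_1\ne0$, this has the form (4) with $d=2$. The phases are $\phi=\arg z_0$ and $\theta=\arg z_1-\phi$, and $\xi_k=e^{-\mathrm j(\phi+k\theta)}z_k$.

Take $S,\lambda_k,a_k$ from a good system (7), and consider the following instance of Eq. (10):
$$\dot z_0=\kappa(z_0-C_0),\qquad\dot z_k=\lambda_kz_k+\eta^{-1}a_k(C_k-2z_k)\quad(k\in S).$$
Put $z_0=\rho e^{\mathrm j\phi}$, $\rho=1+\eta^2\tau$, and $z_k=\eta\zeta_ke^{\mathrm j\phi}$. Then
$$
\begin{aligned}
e^{-\mathrm j\phi}C_0&=\rho^3+2\eta^2\rho\sum_p|\zeta_p|^2+O(\eta^3),\\
e^{-\mathrm j\phi}C_k&=2\eta\rho^2\zeta_k+\eta^2\rho\,T_k(\zeta)+O(\eta^3).
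\end{aligned}
$$
As $\eta\to0$, the system converges smoothly on compact sets to
$$\dot\phi=0,\qquad\dot\tau=-2\kappa\Big(\tau+\sum_p|\zeta_p|^2\Big),\qquad\dot\zeta_k=\lambda_k\zeta_k+a_kT_k(\zeta).$$
This limit is good for large $\kappa$, by elimination of $\tau$. The perturbation rule now applies, and it also lets us make every $a_k$ nonzero. This proves the following.

> **Proposition 1 (Universality of the amplitude equations).** For all $M,X,r,\varepsilon$, there are a good system (7) and a good system (10), with all $a_k\ne0$.

## 4 Passive Network Realization

### 4.1 Loop impedance

Call a real rational function *admissible* if it equals $Ls$, with $L>0$, plus a proper function whose poles lie in $\operatorname{Re}s<0$, and if its real part on the imaginary axis has a positive infimum.

Let $\omega_1,\dots,\omega_m$ now be any distinct positive frequencies with $\operatorname{Re}Z(\mathrm j\omega_k)<0$. Define
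$$\Pi(s)=\Big(\frac1{s+1}+\sum_{k=1}^m\frac{s}{s^2+\omega_k^2}\Big)^{-1}.$$
The expression in parentheses has positive real part on $\operatorname{Re}s\ge0$, away from its poles. Hence $\Pi$ has no finite poles there. Its only zeros there are $\pm\mathrm j\omega_k$, and $\Pi'(\mathrm j\omega_k)=2$.

Moreover, $\operatorname{Re}\Pi(\mathrm j\omega)$ is positive for $\omega\ne\pm\omega_k$ and tends to $(m+1)^{-2}$ at infinity. Near $\pm\omega_k$, local activity gives $-\operatorname{Re}Z>0$. Therefore $K\Pi-Z$ is admissible for all large $K$.

Next we adjust the derivatives at the zeros. Given $c_k\in\mathbb C\setminus\{0\}$, choose $\beta_k$ with $\beta_k^3=c_k/(2K)$ and $\operatorname{Re}\beta_k>0$. Put
$$W=K\,\Pi\,U_\delta,\qquad U_\delta(s)=\prod_k\left[\frac{(s-\mathrm j\omega_k+\delta\beta_k)(s+\mathrm j\omega_k+\delta\bar\beta_k)}{(s-\mathrm j\omega_k+\delta)(s+\mathrm j\omega_k+\delta)}\right]^3 .$$
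All zeros and poles of $U_\delta$ lie in $\operatorname{Re}s<0$. As $\delta\to0$, we have $U_\delta(\mathrm j\omega_k)\to\beta_k^3$, and $U_\delta(\mathrm j\omega)\to1$ for $\omega\neq\pm\omega_k$.

Let $D(\omega)$ be the distance from $\omega$ to the set $\{\pm\omega_k\}$. With $C$ independent of $\delta$,
$$|\Pi(\mathrm j\omega)|\le C\,D(\omega),\qquad|U_\delta(\mathrm j\omega)-1|\le C\delta/D(\omega).$$
Thus $W-K\Pi$ is proper, stable, and uniformly $O(\delta)$ on the imaginary axis. So $W-Z$ is admissible for small $\delta$. Taking $K$ large and then $\delta$ small gives the following.

> **Proposition 2 (Assignment of the loop impedance).** Let $\Xi\subset\mathbb R\setminus\{\pm\omega_k\}$ be finite. There is an admissible $Z_L$ such that the only zeros of $W=Z+Z_L$ in $\operatorname{Re}s\ge0$ are simple zeros at $\pm\mathrm j\omega_k$. We can require at the same time that each $W'(\mathrm j\omega_k)$ be arbitrarily close to $c_k$, and that $|W(\mathrm j\omega)|$ be arbitrarily large for $\omega\in\Xi$.

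### 4.2 RLC network

For small positive $\rho_0,\dots,\rho_{2m}$, the function
$$Z_1(s)=Z_L(s)-\rho_0(s+1)-\sum_{l=1}^{2m}\frac{\rho_l}{s+l}$$
is admissible. Hence $Z_1(s-\sigma)$ is positive real for small $\sigma>0$.

By the Bott–Duffin theorem [13], every positive-real rational function is the impedance of a finite RLC network without transformers. Realize $Z_1(s-\sigma)$ in this way. Then add a series resistance $\sigma L$ to each inductor $L$ and a parallel conductance $\sigma C$ to each capacitor $C$. This classical predistortion step produces the impedance $Z_1(s)$.

Finally, connect in series the RL branch $\rho_0(s+1)$ and the parallel RC cells $\rho_l/(s+l)$. The network has impedance $Z_L$. Because of the series inductor, it has state equations of the required form. Every inductor and capacitor is damped, so $A$ is Hurwitz, including any modes hidden from the port.

With $E=V(Q)+Z_L(0)I$, Eq. (2) has an equilibrium over $Q$. Its Jacobian $\mathcal A$ satisfies
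$$\det(s-\mathcal A)=\det(s-A)\,\det(s-f_x)\,W(s)/Z_L(s).$$
So $\pm\mathrm j\omega_k$ are simple eigenvalues, and all others have negative real part.

Now change $\rho_1,\dots,\rho_{2m}$ by small amounts $\Delta_l$, and adjust $E$ to keep the operating point. The eigenvalue $\mathrm j\omega_k$ moves by
$$-\frac1{W'(\mathrm j\omega_k)}\sum_l\frac{\Delta_l}{\mathrm j\omega_k+l}+O(|\Delta|^2). \tag{11}$$
The linear part is a bijection $\mathbb R^{2m}\to\mathbb C^m$, because the numerator of $\sum\Delta_l/(s+l)$ has degree below $2m$ and cannot vanish at all $2m$ points $\pm\mathrm j\omega_k$ unless $\Delta=0$. Hence the critical eigenvalues can be shifted independently by any small complex amounts.

### 4.3 Normal form

Under (A) or (B), put $d=1$ and take a good system (7). Under (C), put $d=2$ and take a good system (10). Choose the frequencies and a constant $h\ne0$ as follows.

| Condition | $\omega_k$ | Limit | $h$ |
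|---|---|---|---|
| (A) | $k\Omega$, $k\in S$ | $\Omega\to0$ | $V_{dc}''(I)/2$ |
| (B) | $k\Omega$, $k\in S$ | $\Omega\to\infty$ | $V_{ii}(Q)/2$ |
| (C) | $\omega_*+k\Omega$, $k\in S\cup\{0\}$ | $\Omega\to0$ with $\omega_*/\Omega\in\mathbb N$ | $3H_3(\omega_*,\omega_*,-\omega_*)$ |

In case (C), $\omega_*>0$ is chosen so that $\operatorname{Re}Z(\mathrm j\omega_*)<0$ and $h\ne0$. This is possible because a nonzero rational function has finitely many zeros. In every case, $\operatorname{Re}Z(\mathrm j\omega_k)<0$ for all $k$ when $\Omega$ is near its limit.

In case (C) we also take all $\omega_k$ in $[\omega_*,3\omega_*/2)$. Then there are no quadratic resonances, and the cubic ones are exactly $\omega_p+\omega_q-\omega_l=\omega_k$ with $p+q-l=k$. In this case let $\Xi=\{\pm\omega_p\pm\omega_q\}$. Otherwise let $\Xi$ be empty.

Build the load of Secs. 4.1 and 4.2 with $c_k=-h/a_k$. By Appendix B, the resonant terms of lowest nonlinear degree on the center manifold are
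$$-\frac1{W'(\mathrm j\omega_k)}\sum_{p+q=k}H_2(p\Omega,q\Omega)\,z_pz_q\qquad(d=1), \tag{12}$$
$$-\frac1{W'(\mathrm j\omega_k)}\sum_{p+q-l=k}\Big\{3H_3(\omega_p,\omega_q,-\omega_l)+O\big(\max_{\omega\in\Xi}|W(\mathrm j\omega)|^{-1}\big)\Big\}z_pz_q\bar z_l\qquad(d=2). \tag{13}$$

The kernels $H_2$ and $3H_3$ here tend to $h$ as $\Omega$ tends to its limit. In cases (A) and (C) this follows from continuity and $H_2(0,0)=V_{dc}''(I)/2$. In case (B), the integers $p,q,p+q$ are nonzero, so every resolvent of $f_x$ in $H_2$ tends to zero and only $V_{ii}/2$ remains.

We choose $\Omega$ first and then $W$, so that these resonant terms are as close as desired to $a_kT_k$ or $a_kC_k$. Add the terms $\lambda_kz_k$ and call the resulting vector field $\mathcal F$. It has the form (4), and it is good by the perturbation rule. From now on $\Omega$ and $W$ are fixed.

Use Eq. (11) to move the critical eigenvalues to $\mathrm j\omega_k+\eta^d\lambda_k$. Apply the center manifold and normal form theorems with parameters [14, Ch. 3], and replace $z$ by $\eta z$. On a center manifold of any prescribed finite smoothness, Eq. (2) becomes
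$$\dot z=Jz+\eta^d\{\mathcal F(z)+G_\eta(z)\},\qquad i=I+\eta\sum_k(z_k+\bar z_k)+O(\eta^2). \tag{14}$$
Here $J=\operatorname{diag}(\mathrm j\omega_k)$, and $G_\eta\to0$ in $C^{r+1}$ on compact sets. The center manifold attracts at a rate that stays bounded away from zero as $\eta\to0$.

### 4.4 Invariant manifold of the circuit

In the coordinates $(\theta,\xi)$, the field $Jz$ is $\dot\theta=\varpi$, $\dot\xi=0$, where $\varpi=\Omega$ or $\varpi=(\omega_*,\Omega)$. Its flow has period $2\pi/\Omega$ and commutes with $\mathcal F$. Since $\mathcal F$ is good, it has a normally attracting invariant manifold $\mathcal N=\mathbb T^d\times e(M)$.

Put $\mu=\eta^d$ and $\zeta=e^{-Jt}z$. Then
$$\dot\zeta=\mu\{\mathcal F(\zeta)+e^{-Jt}G_\eta(e^{Jt}\zeta)\}.$$
Let $t_\eta$ be a multiple of $2\pi/\Omega$ nearest to $1/\mu$. Since $e^{Jt}$ is unitary and $e^{Jt_\eta}$ is the identity, the time-$t_\eta$ map of Eq. (14) converges in $C^{r+1}$ near $\mathcal N$ to the time-one map of $\mathcal F$.

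By Appendix A, this map has a normally attracting invariant manifold $\mathcal N_\eta$, which tends to $\mathcal N$ in $C^{r+1}$ and is the maximal invariant set in a neighborhood. The flow commutes with the map, so it preserves $\mathcal N_\eta$ for small times, and hence for all times. The tangential growth rate is $O(\mu)$, while the center manifold attracts at a rate of order one. Thus $\mathcal N_\eta$ is normally attracting in the full state space.

Let $\pi_0$ be a $C^{r+1}$ map from a neighborhood of $e(M)$ to $M$ with $\pi_0\circ e=\mathrm{id}$. The map $(\theta,\xi)\mapsto(\pi_0(\xi),\theta)$ restricts to a diffeomorphism $\mathcal N_\eta\to M\times\mathbb T^d$. Its derivative sends $Jz$ exactly to $(0,\varpi)$. Along $\mathcal N_\eta$, it sends $\mathcal F+G_\eta$ to a field that converges in $C^r$ to $(e^*F,\,g\circ e)$. This gives Eq. (3) for small $\eta$.

On $\mathcal N_\eta$ we have $(x,i)=Q+O(\eta)$, which lies in $U$. Finally, the functions $z_k,\bar z_k$ carry distinct characters of $\mathbb T^d$. By Eq. (14), the Fourier coefficient of $i$ belonging to $z_k$ is $\eta\{\xi_k(e(u))+o(1)\}$, uniformly in $u$. The marked coordinates therefore give property 3 of the Definition. We have proved our main result.

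> **Theorem 1 (Universality of one memristor).** Let $Q$ be a stable operating point of the memristor (1). If (A) or (B) holds, the memristor is universal at $Q$ with one phase. If (C) holds, it is universal at $Q$ with two phases.

The theorem also holds for voltage-controlled memristors. In the proof, exchange voltage with current, impedance with admittance, inductors with capacitors, and series with parallel connections. The resulting DC current source is equivalent to a battery in series with the load, by a constant shift of $y$.

## 5 Chaos and Local Passivity

### 5.1 Chaotic oscillation

Let $X$ generate the geodesic flow of a closed hyperbolic manifold of dimension $k+1$. This is an Anosov flow with a $k$-dimensional unstable bundle.

For fixed $T$ and small $\varepsilon$, the time-$T/\mu$ map of Eq. (3) is $C^1$-close to the product of the time-$T$ map of $X$ with a translation of $\mathbb T^d$. For large $T$, this product has a strictly invariant expanding cone field around a $k$-dimensional bundle. That property is $C^1$-open, and normally attracting manifolds persist. Hence:

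> **Corollary (Robust hyperchaos).** Under the assumptions of Theorem 1, for every $k$ there is a circuit (2) with an attracting invariant manifold on which a $k$-dimensional bundle is uniformly expanded. Every orbit on it has at least $k$ positive Lyapunov exponents. This persists under small changes of all element values.

### 5.2 Locally passive memristors

Suppose instead that $Q$ is stable and $\inf_\omega\operatorname{Re}Z(\mathrm j\omega)>0$. The strict Kalman–Yakubovich–Popov lemma [15] gives a symmetric matrix $P$ with
$$\xi^{T}P(f_x\xi+f_i\iota)-\iota\,(V_x\xi+V_i\iota)<0\qquad\text{for all }(\xi,\iota)\ne0 .$$
Since $f_x$ is Hurwitz, $P$ is positive definite. The inequality remains true when the derivatives are evaluated anywhere in a small convex neighborhood $U$ of $Q$.

Take two solutions that stay in $U$, and denote their differences by $\Delta$. Integrating the inequality along the segment between them gives
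$$\frac d{dt}\,\tfrac12\Delta x^TP\Delta x\le\Delta i\,\Delta v .$$
The load satisfies $\frac d{dt}\mathcal E(\Delta y)\le-\Delta i\,\Delta v$, since the source voltage cancels. Adding the two inequalities proves the converse to Theorem 1.

> **Theorem 2 (Local passivity excludes chaos).** If $Q$ is stable and $\inf_\omega\operatorname{Re}Z(\mathrm j\omega)>0$, there is a neighborhood $U$ of $Q$, independent of the load, in which $\frac12\Delta x^TP\Delta x+\mathcal E(\Delta y)$ never increases. This holds for every load, even with periodic forcing. In particular, the memristor is not universal at $Q$.

### 5.3 Number of phases

The single phase in case (A) cannot be removed. Near $Q$ the DC curve is strictly convex or strictly concave, so it meets a load line at most twice. Thus Eq. (2) has at most two equilibria with $(x,i)$ near $Q$. With $d=0$, a vector field on a circle with four hyperbolic zeros would require four.

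For a first-order memristor, $\operatorname{Re}Z(\mathrm j\omega)$ is monotone in $\omega^2$. Local activity then means $Z(0)<0$ or $Z(\infty)<0$. So one phase suffices whenever the corresponding second derivative is nonzero.

### 5.4 Brusselator and Tyson–Kauffman memristors

The memristor that Itoh [2] derived from the Brusselator equations is
$$v=(B+1-ix)\,i,\qquad\dot x=Bi-i^2x .$$
At $I>0$ and $x_0=B/I$, we have $f_x=-I^2$, $V_i=1-B$, and $V_{ii}=-2B/I$. Condition (B) holds for $B>1$, which includes his value $B=1.2$.

The memristor in his Tyson–Kauffman circuit is $v=(B+x^2)i$, $\dot x=(B+x^2)i-x$, with $B>0$. Its voltage-controlled form is
$$i=\frac v{B+x^2},\qquad\dot x=v-x .$$
Every operating point is stable, and the DC curve $I_{dc}(v)=v/(B+v^2)$ satisfies
$$I_{dc}'=\frac{B-v^2}{(B+v^2)^2},\qquad I_{dc}''=\frac{2v(v^2-3B)}{(B+v^2)^3}.$$
The dual of condition (A) holds when $v^2>B$ and $v^2\ne3B$.

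Each of these memristors was designed for one planar system, and each is universal with one phase. The second satisfies $vi\ge Bi^2$ at all times. Thus the active mode of operation observed in most circuits of [2] is not needed for simulation.

## 6 Ideal Memristor Circuit

An ideal memristor is given by $v=R(q)i$, $\dot q=i$, where $R=\varphi'$ is smooth on $\mathbb R$. Connect it to a load without a battery. We pass to the flux-charge description, as in [16].

For any constant $E$, put $\tilde y=A^{-1}\big(y-b\{E-\varphi(q)\}\big)$. Then
$$\dot{\tilde y}=y=A\tilde y+b\{E-\varphi(q)\},\qquad\frac d{dt}(q-c\tilde y)=0 .$$
The level sets of this first integral do not depend on $E$, which only relabels them. On the level set $q=c\tilde y$ we get Eq. (2) for the nonlinear resistor $V=\varphi$. Call the ideal memristor *universal* if the Definition holds within such level sets near some charge $q_0$, with the charge in place of the current.

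Suppose that $R$ is nonconstant and negative somewhere. Then $R(q_0)<0$ and $R'(q_0)\ne0$ at some $q_0$. Otherwise $R$ would be constant on a component of $\{R<0\}$, and that component would be both open and closed in $\mathbb R$. So condition (A) holds, and Theorem 1 applies.

If $R\ge0$ everywhere, two solutions on one level set satisfy $\frac d{dt}\mathcal E(\Delta\tilde y)\le-\Delta q\,\Delta\varphi\le0$. If $R$ is constant, the flow is affine. The vectors with bounded forward orbits under its linear part form a subspace. This subspace contains all differences of points of a compact invariant manifold, and hence all its tangent vectors. In both cases the expansion of Sec. 5.1 is impossible.

> **Theorem 3 (Universal ideal memristors).** An ideal memristor is universal if and only if its memristance is nonconstant and takes a negative value. One phase then suffices.

For example, the Van der Pol memristor $R(q)=q^2-1$ of [2] is universal.

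## 7 Conclusion

A separate memristor is not needed for each nonlinear system. One memristor at a nondegenerate edge-of-chaos operating point simulates all of them, and the system is stored entirely in a passive linear network. For stable operating points, this identifies local activity as the condition for universality, apart from degenerate nonlinearities and the boundary case $\inf\operatorname{Re}Z=0$.

The simulation is approximate, slowed down, and accompanied by one or two fast phases. Our construction uses large networks with widely separated parameters, and we give no practical bounds on their size or tolerances. We also do not know whether one phase always suffices under condition (C).

## Appendix A *Persistence of Invariant Manifolds*

We use two standard theorems.

**Persistence** [17, Theorem 4.1]. Let a compact $C^{r+1}$ manifold be normally attracting for a $C^{r+1}$ flow or diffeomorphism. Every $C^{r+1}$-close system has a normally attracting invariant manifold that is $C^{r+1}$-close to it. The new manifold is the maximal invariant set in a fixed neighborhood.

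The induced vector fields then converge in $C^r$. Since goodness is defined by strict inequalities, the perturbation rule follows.

**Slow manifolds** [18, Theorem 9.1]. Under the hypotheses of the elimination rule, fix a compact set of $\xi$ and a finite $k$. For small $\delta$ there is a locally invariant graph $s=s_\delta(\xi)$ over this set. It tends to $s(\xi)$ in $C^k$, and it attracts at a rate of order $1/\delta$.

The system on this graph is good by the perturbation rule. The linearized flow on the normal bundle of its invariant manifold is block triangular. One block acts inside the graph and contracts at a rate greater than $(r+1)\alpha$. The other acts transversally and contracts at a rate of order $1/\delta$. So the manifold is normally attracting in the full space, which proves the elimination rule. The same triangular argument applies to the center manifold in Sec. 4.4.

## Appendix B *Resonant Coefficients*

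Measure the state from the equilibrium. The nonlinear part of Eq. (2) is $(-b\hat V,\hat f)$, where $\hat V$ and $\hat f$ are the nonlinear parts of $V$ and $f$. They depend only on $(x,i)$.

Solving $(s-\mathcal A)(y,x)=(-b\hat V,\hat f)$ for a given right side yields
$$i=-\frac{\hat V+V_x(s-f_x)^{-1}\hat f}{W(s)},\qquad x=(s-f_x)^{-1}(\hat f+f_i\,i). \tag{15}$$
Normalize the critical eigenvectors by $i=1$. Their $x$-components are then $(\mathrm j\omega_k-f_x)^{-1}f_i$, which is the first-order response of the current-driven memristor. Taking the residue in Eq. (15), the coordinate of $(-b\hat V,\hat f)$ along the $k$th eigenvector is
$$-\frac{\hat V+V_x(\mathrm j\omega_k-f_x)^{-1}\hat f}{W'(\mathrm j\omega_k)}. \tag{16}$$

The numerator of Eq. (16) is the expression that produces the Volterra kernels. If $\hat V,\hat f$ are the terms of a given degree and of frequency $\omega_k$, evaluated on the lower-order current-driven response, then the numerator is the voltage term of that degree and frequency.

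The resonant quadratic terms of the normal form are the projections of the quadratic nonlinearity, evaluated on the critical eigenvectors. Equation (16) therefore gives Eq. (12).

In case (C), the quadratic terms are removed by a quadratic change of variables. Its coefficients solve Eq. (15) at $s=\mathrm j\omega$ with $\omega\in\Xi$. Their current components are $-H_2/W$. So their $(x,i)$-components differ from the second-order current-driven response by $O(\max_\Xi|W|^{-1})$, with a constant that depends only on the memristor and the frequencies.

The resonant cubic terms are the projections (16) of the cubic part of the nonlinearity, evaluated on these first- and second-order terms. The negative frequency can occupy three positions in $H_3$, which gives the factor $3$ in Eq. (13).

## References

1. M. Itoh and L. O. Chua, "Dynamics of Hamiltonian systems and memristor circuits," *Int. J. Bifurcation and Chaos* 27 (2017).
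2. M. Itoh, "Memristor circuits for simulating nonlinear dynamics and their periodic forcing," arXiv:1902.07822.
3. G. Innocenti, A. Tesi, M. Di Marco, and M. Forti, "Embedding the dynamics of forced nonlinear systems in multistable memristor circuits," *IEEE J. Emerg. Sel. Topics Circuits Syst.* 12(4) (2022).
4. L. O. Chua, "Local activity is the origin of complexity," *Int. J. Bifurcation and Chaos* 15 (2005).
5. A. Ascoli et al., "Edge of chaos induces a Hopf bifurcation in a bio-inspired thermally-activated memristor oscillator," *Proc. IEEE ISCAS* (2025).
6. B. Garay, S. Siegmund, S. Trostorff, and M. Waurick, "A remark on local activity and passivity," arXiv:1610.01294.
7. E. Nijholt, T. Pereira, F. C. Queiroz, and D. Turaev, "Chaotic behavior in diffusively coupled systems," arXiv:2308.10472.
8. P. Poláčik, "Complicated dynamics in scalar semilinear parabolic equations in higher space dimension," *J. Differential Equations* 89 (1991).
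9. S. Vakulenko and O. Radulescu, "Flexible and robust patterning by centralized gene networks," arXiv:1110.4724.
10. F. Stelzer and S. Yanchuk, "Emulating complex networks with a single delay differential equation," arXiv:2012.12222.
11. L. Ranzani and J. Aumentado, "Graph-based analysis of nonreciprocity in coupled-mode systems," arXiv:1406.4922.
12. A. Metelmann and A. A. Clerk, "Nonreciprocal photon transmission and amplification via reservoir engineering," *Phys. Rev. X* 5, 021025 (2015).
13. R. Bott and R. J. Duffin, "Impedance synthesis without use of transformers," *J. Appl. Phys.* 20, 816 (1949).
14. J. Guckenheimer and P. Holmes, *Nonlinear Oscillations, Dynamical Systems, and Bifurcations of Vector Fields*, Springer (1983).
15. A. Rantzer, "On the Kalman–Yakubovich–Popov lemma," *Systems & Control Letters* 28 (1996).
16. F. Corinto, M. Forti, and L. O. Chua, *Nonlinear Circuits and Systems with Memristors*, Springer (2021).
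17. M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics 583, Springer (1977).
18. N. Fenichel, "Geometric singular perturbation theory for ordinary differential equations," *J. Differential Equations* 31 (1979).
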